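# Hyperbolic chaos from crossing nodal lines of the quantum flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de Broglie–Bohm trajectories near fast nodal points without freezing the time dependence of the wavefunction. We prove that every nondegenerate chain of crossing nodal lines is followed by a true trajectory, which alternately travels with an X-point and waits at a crossing. These trajectories are uniformly hyperbolic, and we obtain their Lyapunov exponents to leading order. No periodicity is needed. For two-frequency wavefunctions, one tangency of oppositely directed nodal lines produces exponentially many chains. We apply this to the two-dimensional harmonic oscillator. For incommensurate frequencies, almost every superposition of four or more suitably placed eigenstates is chaotic when the amplitudes decrease fast enough with the quantum numbers. For every frequency ratio, a Baire-generic Schwartz wavefunction has infinite topological entropy. In contrast, real superpositions with incommensurate frequencies have no uniformly hyperbolic trajectories.

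## I. INTRODUCTION

A zero of a wavefunction is a vortex of the probability flow, and such vortices shape much of quantum transport. They are conveniently studied through the de Broglie–Bohm trajectories [1,2], which solve $\dot{\mathbf x}=\mathrm{Im}(\nabla\psi/\psi)$ for unit mass and $\hbar=1$. Numerical integrations show that these trajectories are often chaotic, even for the two-dimensional harmonic oscillator [3,4]. This chaos is thought to drive relaxation towards Born's rule [5].

Wisniacki and Pujals [6] attributed the chaos to the motion of vortices. They outlined a proof of transverse homoclinic orbits for a model with one isotropic vortex in periodic motion. Borondo *et al.* [7] applied reversible KAM theory to the isotropic oscillator. They also showed that a vortex moving on a circle can give an integrable flow, so motion alone is not enough. Twist-map and braid methods give further results for point-vortex flows [8,9], but they rely on periodicity.

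The standard general account is due to Efthymiopoulos, Kalapotharakos and Contopoulos [10,11]. By freezing the flow in the frame of a node of large speed $V$, they found a saddle, the X-point, at a distance of order $1/V$. In an isotropic model of this "nodal point–X-point complex", they estimated that one scattering stretches deviation vectors by a factor of order $1/(V\delta)$, where $\delta$ is the impact parameter. They argued, with numerical support, that successive scatterings produce chaos. This picture has been extended to three dimensions [12], and numerical work continues [13–15]. However, the stretching in one event can be undone in a later one. We know of no published proof that the scatterings accumulate, and none of Bohmian chaos with incommensurate frequencies.

The present paper (i) proves when the scatterings accumulate, for arbitrary time dependence, and (ii) verifies the required conditions for solutions of the Schrödinger equation.

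Part (i) occupies Section II. Theorem 1 constructs hyperbolic trajectories along chains of nodal lines, and Theorem 2 gives a local criterion for positive entropy. The construction parallels the shadowing of collision chains in celestial mechanics [16,17] and uses Shilnikov's boundary value problem near a saddle [18].

Part (ii) occupies Section III. Theorem 3 treats finite superpositions in the oscillator, and Theorem 4 shows that infinite entropy is generic. Generic infinite entropy is known for non-Lipschitz velocity fields [19], where the field itself can be perturbed locally. Here only the initial wavefunction is varied. Section IV gives the conclusions and the limits of the results.

## II. THE MOTION ALONG AND BETWEEN NODAL LINES

### A. Equations of motion

We consider wavefunctions $\psi=\mathcal E(\mathbf x,t)\,P_\epsilon(\sqrt\epsilon\,\mathbf x,t)$, where the envelope $\mathcal E$ has no zeros and its phase does not depend on $\mathbf x$. In the variable $Z=\sqrt\epsilon\,\mathbf x\in\mathbb R^2$ the trajectories obey
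$$
\dot Z=v(Z,t)=\epsilon\,\mathrm{Im}\frac{\nabla P_\epsilon}{P_\epsilon},\qquad P_\epsilon=P+\epsilon Q .\tag{1}
$$
We assume that $P$ and $Q$ have $C^3$ norm at most $K$ on $\Omega\times\mathbb R$, with $\Omega$ bounded and open. The function $Q$ may depend on $\epsilon$.

A node with speed of order one in $Z$ has speed of order $\epsilon^{-1/2}$ in $\mathbf x$. Small $\epsilon$ is therefore the regime of fast nodes considered in [11]. We write $L=\ln(1/\epsilon)$, and $C$ denotes constants independent of $\epsilon$.

Consider a family of trajectories, defined for all $t$, that stay in a compact set and along which $|\psi|$ has a common positive lower bound. We call it *hyperbolic with rate* $\chi>0$ if the deviation vectors $\xi$ along each trajectory split into two invariant lines $E^s,E^u$ such that
$$
|\xi(t)|\le C_*e^{-\chi|t-s|}|\xi(s)|\qquad(\xi\in E^s,\ t\ge s;\quad \xi\in E^u,\ t\le s),\tag{2}
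$$
with one constant $C_*$ for the whole family.

Let $\mathcal N(T,\eta)$ be the largest number of members of the family such that any two are at least $\eta$ apart at some time in $[0,T]$. The *entropy* of the family is $\lim_{\eta\to0}\limsup_{T\to\infty}T^{-1}\ln\mathcal N(T,\eta)$. The topological entropy of the flow is the supremum over all such bounded families, hyperbolic or not.

For periodic or quasi-periodic $\psi$, we may adjoin the phases as variables. The closure of a hyperbolic family is then a compact uniformly hyperbolic invariant set with at least the same entropy.

### B. Phase portrait of the complex

Let $N(t)$ be a simple zero of $P$ with velocity $V=\dot N\neq0$. Choose orthonormal axes, the first along $V$ and the second oriented so that
$$
A=\mathrm{Im}(\overline{\partial_1P}\,\partial_2P)>0 .
$$
Put $G_{ij}=\mathrm{Re}(\overline{\partial_iP}\,\partial_jP)$ and $G(u)=\sum G_{ij}u_iu_j$, with all derivatives taken at the node. In the variables $u=(Z-N)/\epsilon$ and $\tau=t/\epsilon$, the leading part of the flow is the frozen system of [11]:
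$$
u'=W(u),\qquad W=\Big(-\frac{Au_2}{G}-|V|,\ \frac{Au_1}{G}\Big).\tag{3}
$$
Its only equilibrium is the X-point $(0,u_X)$, with $u_X=-A/(G_{22}|V|)$. The Jacobian there and its eigenvalues are
$$
\frac{|V|^2}{A}\begin{pmatrix}2G_{12}&G_{22}\\G_{22}&0\end{pmatrix},\qquad
\lambda_\pm=\frac{|V|^2}{A}\Big(G_{12}\pm\sqrt{G_{12}^2+G_{22}^2}\Big).\tag{4}
$$
Thus $\lambda_-<0<\lambda_+$, and the eigenvectors are parallel to $(\lambda_\pm,|V|^2G_{22}/A)$. We choose orthonormal eigenvectors $e_\pm$ with negative second component. We call the separatrices issuing in the directions $e_\pm$ the *outer* ones.

**Lemma 1.** *The outer unstable separatrix stays in the quadrant $\{u_1<0,\ u_2<u_X\}$ and satisfies $u_1\to-\infty$ as $\tau\to+\infty$. The outer stable separatrix stays in $\{u_1>0,\ u_2<u_X\}$ and satisfies $u_1\to+\infty$ as $\tau\to-\infty$.*

*Proof.* On $\{u_1=0,\ u_2<u_X\}$ we have $u_1'<0$, and everywhere $u_2'$ has the sign of $u_1$. Hence the first quadrant is forward invariant, and $u_2$ decreases in it.

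Suppose the separatrix had a finite limit point as $\tau\to\infty$. Then $u_2$ would be constant along the orbit of that point. This forces $u_1\equiv0$ on that orbit, contradicting $u_1'<0$. So $|u|\to\infty$. Since $W+V=O(1/|u|)$, it follows that $u_1\to-\infty$. The second statement is proved in the same way backward in time. ∎

### C. Chains of nodal lines and their Lyapunov exponents

A *$K$-chain* is a sequence of nodal arcs $N_k:[t_k^-,t_k^+]\to\Omega$, $k\in\mathbb Z$, with $P(N_k(t),t)=0$. The arcs stay at distance at least $1/K$ from $\partial\Omega$ and satisfy three conditions.

- **(C1)** The durations $t_k^+-t_k^-$ and $t_{k+1}^--t_k^+$ lie in $[1/K,K]$. On every arc, $A\ge1/K$ and $|\dot N_k|\ge1/K$.
- **(C2)** Consecutive arcs meet transversally: $N_k(t_k^+)=N_{k+1}(t_{k+1}^-)=:q_k$ and $|\dot N_k(t_k^+)\wedge\dot N_{k+1}(t_{k+1}^-)|\ge1/K$.
- **(C3)** No node visits $q_k$ in the meantime: $|P(q_k,t)|\ge K^{-1}\min(t-t_k^+,\ t_{k+1}^--t)$ for $t_k^+\le t\le t_{k+1}^-$.

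The *path* $\bar Z(t)$ of the chain equals $N_k(t)$ during the *ride* $[t_k^-,t_k^+]$. It equals $q_k$ during the following *wait*, whose midpoint we call $\bar t_k$.

**Theorem 1.** *There are $\epsilon_0$ and $C$, depending only on $K$, with the following property. For $0<\epsilon<\epsilon_0$ and every $K$-chain, Eq. (1) has a solution, defined for all $t$, with*
$$
|Z(t)-\bar Z(t)|\le C\epsilon L,\qquad |P_\epsilon(Z(t),t)|\ge\epsilon/C .
$$
*These solutions form a hyperbolic family with rate $1/(C\epsilon)$. Uniformly in $k$,*
$$
\ln\frac{|\xi(\bar t_k)|}{|\xi(\bar t_{k-1})|}=\frac1\epsilon\int_{t_k^-}^{t_k^+}\lambda_\pm(t)\,dt+O(L),\tag{5}
$$
*with the upper sign for $\xi\in E^u$ and the lower sign for $\xi\in E^s$.*

The proof is in Appendix A. The particle joins the X-point along its outer stable separatrix, travels with it, and leaves along the outer unstable one. Its deviation vector is then nearly tangent to the nodal line just left, and it hardly turns during the wait. The contracting direction of the next encounter is nearly tangent to the next nodal line. Condition (C2) therefore prevents cancellation, and the stretching factors multiply.

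Appendix A also shows that the stretching in one ride is comparable to $\epsilon/\delta_Z$. Here $\delta_Z$ is the distance, at the entrance of the complex, from a trajectory that stays with the X-point for a fixed additional time. In the variable $\mathbf x$ this is the law $1/(V\delta)$ of [11]. It thus remains valid for anisotropic complexes that change substantially during the encounter.

### D. A criterion for quasi-periodic wavefunctions

Let $P=P(Z,\theta)$ be smooth, with $\theta=\theta^0+\omega t$ on a two-torus. Call a zero of $P$ *regular* if the real $2\times2$ matrices $D_ZP$ and $D_\theta P$ are both invertible.

Suppose that all zeros of $P(Z_*,\cdot)$ are regular. They are then finite in number. For $Z$ near $Z_*$, the zeros of $P(Z,\cdot)$ are given by local diffeomorphisms $\theta^{(1)}(Z),\dots,\theta^{(J)}(Z)$. Each defines a family of nodal lines, traversed with velocity $V_j=(D\theta^{(j)})^{-1}\omega\ne0$.

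We call $Z_*$ a *reversing tangency* if, in addition:

- $V_1$ and $V_2$ point in opposite directions at $Z_*$;
- their two nodal lines have contact of exactly second order there (equal slopes and unequal second derivatives);
- no other $V_j$ is parallel to them.

**Theorem 2.** *Suppose that the orbits of $\omega$ are dense and that $P$ has a reversing tangency. Then there is $K$ such that, for every $\theta^0$, every $\omega'$ close to $\omega$ and every $n$, the function $P(Z,\theta^0+\omega't)$ has $2^n$ $K$-chains whose paths are pairwise at least $1/K$ apart at some time in $[0,2K(n+1)]$.*

*Consequently, for small $\epsilon$, Eq. (1) has a hyperbolic family with rate $1/(C\epsilon)$ and entropy at least $(\ln2)/(2K)$.*

*Proof.* After a linear change of the angles and of the time unit, the torus is $\mathbb R^2/\mathbb Z^2$ and $\omega=(1,\gamma)$ with $\gamma$ irrational. Lift the $\theta^{(j)}$ to $\mathbb R^2$. The lines of family $j$ are the level curves of
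$$
\phi_j=\theta_2^{(j)}-\gamma\theta_1^{(j)} .
$$

On the line of family 1 through $Z_*$, the function $\phi_2$ has a nondegenerate extremum at $Z_*$. Choose two nearby points of this line, one on each side of $Z_*$, with the same value of $\phi_2$. They are also joined by a line of family 2, and $(\phi_1,\phi_2)$ are local coordinates at both.

We thus obtain small closed intervals $I_1,I_2$ and two inverse branches $q^\pm:I_1\times I_2\to\Omega$ of $(\phi_1,\phi_2)$, with disjoint images. Node 1 travels from $q^-$ to $q^+$, and node 2 from $q^+$ to $q^-$. We take the points so close that these rides last less than one time unit.

For $j\ge3$ put $F_j=\phi_j\circ q^\pm$, a function of $(f_1,f_2)\in I_1\times I_2$. With primes denoting derivatives along the lines of family 1,
$$
\frac{\partial^2F_j}{\partial f_2^2}=\frac{\phi_j''\phi_2'-\phi_j'\phi_2''}{(\phi_2')^3}.
$$
At $Z_*$ the numerator equals $-\phi_j'\phi_2''\neq0$. Hence $\partial^2F_j/\partial f_2^2\neq0$ on $I_1\times I_2$ if the construction is made close enough to $Z_*$. Likewise $\partial^2F_j/\partial f_1^2\ne0$. Appendix B uses this to exclude interference by the other nodes.

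**Lemma 2.** *Let $q$ be either of $q^\pm$, let $f_1\in I_1$, and let $I\subset I_2$ be an interval of positive length. There are $f_2$ in the interior of $I$ and $T>1$ such that node 2 passes through $q(f_1,f_2)$ a time $T$ after node 1, and no node passes there in between. The same holds with "before" in place of "after", and with the indices 1 and 2 exchanged.*

The zeros of $t\mapsto P(q,\theta(t))$ at the two ends of such a wait are simple, because $\partial_tP=-V\cdot\nabla P\neq0$. So the wait persists, with a locally uniform bound (C3), when $f_1$ and the frequencies vary slightly.

Fix two disjoint closed subintervals in each of $I_1$ and $I_2$. By compactness, there is one $K$ such that every ride can be continued by a ride of the other family, with label in either subinterval, in accordance with (C1)–(C3). It can be continued into the past in the same way. Since the orbits of $\omega$ are dense, a first ride is available within a bounded time after $t=0$, uniformly in $\theta^0$ and in $\omega'$ near $\omega$.

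Every binary sequence of choices therefore gives a chain. At their first different choice, two chains leave the same arc at points a fixed distance apart. Rides last less than one time unit and waits last longer, so at the later departure time both paths are at these points. Each ride and wait together take at most $2K$. This proves the first claim, and Theorem 1 gives the second. ∎

## III. THE HARMONIC OSCILLATOR

### A. Nodal lines near a critical point

Let $\hat H=\frac12(p_x^2+p_y^2+x^2+c^2y^2)$ with $c>0$. For $\nu=(m,n)$ put $E_\nu=m+cn$. The stationary states are
$$
\Psi_\nu=\mathcal E\,h_\nu(x,y)\,e^{-iE_\nu t},\qquad \mathcal E=e^{-(x^2+cy^2)/2-i(1+c)t/2}.
$$
The products of Hermite polynomials $h_\nu$ are normalized to equal $x^my^n$ plus terms of degree at most $m+n-2$.

To a polynomial $p(z,w)=\sum_{\nu\in\mathcal A}a_\nu z^mw^n$ we associate the solution
$$
\psi_\epsilon=\sum_{\nu\in\mathcal A}a_\nu\,\epsilon^{(m+n)/2}\,\Psi_\nu .\tag{6}
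$$
Its trajectories obey Eq. (1) with $Z=(X,Y)$ and
$$
P=p(Xe^{-i\theta_1},Ye^{-i\theta_2}),\qquad\theta=(t,ct).
$$

Assume for now that $c$ is irrational and that $\mathcal A$ is not contained in a line. After removal of an overall phase, $P$ is defined on the torus
$$
\mathbb T=\mathbb R^2/\{\theta:(\nu-\nu')\cdot\theta\in2\pi\mathbb Z\ \text{ for all }\nu,\nu'\in\mathcal A\},
$$
on which the orbits of $(1,c)$ are dense.

**Lemma 3.** *Suppose there are $z_0,w_0\neq0$ such that the numbers $b_\nu=a_\nu z_0^mw_0^n$ satisfy:*

- **(H1)** *$\sum b_\nu=\sum E_\nu b_\nu=0$ and $\sum nb_\nu\ne0$, and the number $\kappa=-\sum E_\nu^2b_\nu\big/\sum nb_\nu$ is neither real nor purely imaginary.*
- **(H2)** *Every zero $\theta\ne0$ in $\mathbb T$ of $g(\theta)=\sum b_\nu e^{-i\nu\cdot\theta}$ is nondegenerate.*

*Then $P$ has a reversing tangency in the quadrant $X,Y>0$.*

*Proof.* Write $Xe^{-i\theta_1}=z_0e^\zeta$ and $Ye^{-i\theta_2}=w_0e^{c\zeta+\Phi}$. Then
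$$
P=\sum b_\nu e^{E_\nu\zeta+n\Phi}.
$$
The real parts $r=\mathrm{Re}\,\zeta$ and $s=\mathrm{Re}\,\Phi$ are coordinates in the quadrant. As time runs, $\mathrm{Im}\,\zeta$ decreases at unit rate and $\mathrm{Im}\,\Phi$ is constant.

Since $P$ is holomorphic in $(\zeta,\Phi)$, the matrices $D_ZP$ and $D_\theta P$ are invertible together. This happens exactly when the derivative $\Gamma=d\zeta/d\Phi$ along the curve $P=0$ is finite and non-real. The node then satisfies $\dot r-i=\Gamma\dot s$, whence
$$
\dot s=-\frac1{\mathrm{Im}\,\Gamma},\qquad\frac{dr}{ds}=\mathrm{Re}\,\Gamma,\qquad\frac{d^2r}{ds^2}=\mathrm{Re}\,\frac{d^2\zeta}{d\Phi^2}.\tag{7}
$$

By (H1), near the origin the curve $P=0$ is $\Phi=\frac12\kappa\zeta^2+O(\zeta^3)$. First drop the remainder, and write $\kappa=|\kappa|e^{i\varphi}$, so that $\sin\varphi\cos\varphi\ne0$. The two points
$$
\zeta_\pm=e^{-i\varphi}\mp i,\qquad\Phi_\pm=-i|\kappa|(\sin\varphi\pm1)
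$$
lie on the curve, both above $(r,s)=(\cos\varphi,0)$. From $\Gamma=1/(\kappa\zeta)$ and $d^2\zeta/d\Phi^2=-\Gamma/(2\Phi)$ we find
$$
\Gamma_\pm=\frac1{2|\kappa|}\Big(1\pm\frac{i\cos\varphi}{1\pm\sin\varphi}\Big),\qquad
\Big(\frac{d^2r}{ds^2}\Big)_\pm=\frac{\cos\varphi}{4|\kappa|^2(1\pm\sin\varphi)^2}.\tag{8}
$$
By (7), the two nodal lines have equal slopes, opposite directions of motion and unequal second derivatives.

Now restore the remainder and rescale $(\zeta,\Phi)$ to $(\eta\zeta,\eta^2\Phi)$. As $\eta\to0$, the true curve converges with all derivatives to the quadratic one. For the quadratic curve, the difference of the two slopes has a simple zero along the common tangent, so this zero persists. We obtain a point $Z_*$ with the same three properties. As $\eta\to0$, it tends to $Z_0=(|z_0|,|w_0|)$, and the common slope in the unscaled coordinates tends to infinity.

It remains to examine the other zeros above $Z_*$. Near the origin, $\mathrm{Re}\,\Phi$ is a strictly convex or strictly concave function of $\mathrm{Im}\,\zeta$, because $\mathrm{Re}\,\kappa\neq0$. Hence $\theta=0$ is an isolated zero of $g$, and above $Z_*$ it gives rise to only the two zeros already found.

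By (H2), the other zeros of $g$ are regular and finite in number. Their continuations account for all the remaining zeros above $Z_*$. By (7) their slopes stay bounded as $\eta\to0$, so their lines are transverse to the first two. ∎

### B. Superpositions of four or more states

**Theorem 3.** *Let $c$ be irrational, and let the functions $1,\ m,\ n,\ E_\nu^2$ be linearly independent on the finite set $\mathcal A$. For Lebesgue-almost every $a\in\mathbb C^{\mathcal A}$ there are $h_0,C,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the Bohmian flow of (6) has a hyperbolic family with entropy at least $h_0$ and rate $1/(C\epsilon)$.*

The independence condition requires at least four states. It holds, for example, whenever $\mathcal A$ contains three collinear points and a point off their line.

*Proof.* By Theorem 2 and Lemma 3, it suffices to verify (H1) and (H2). Let
$$
\mathcal B=\Big\{b:\ \sum b_\nu=\sum E_\nu b_\nu=0\Big\}.
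$$
By independence, the map $b\mapsto(\sum nb_\nu,\sum E_\nu^2b_\nu)$ sends $\mathcal B$ onto $\mathbb C^2$. So (H1) holds for almost every $b\in\mathcal B$.

For fixed $\theta$, the complex linear functional $b\mapsto g(\theta)$ vanishes on $\mathcal B$ only if $e^{-i\nu\cdot\theta}=\alpha+\beta E_\nu$ on $\mathcal A$ for some constants $\alpha,\beta$. The $E_\nu$ are distinct, and a line meets the unit circle at most twice. Hence $\beta=0$, which means $\theta=0$ in $\mathbb T$. Thus $(b,\theta)\mapsto g(\theta)$ is a submersion for $\theta\ne0$. The parametric transversality theorem gives (H2) for almost every $b$.

Finally, consider the algebraic map
$$
(b,z_0,w_0)\mapsto(b_\nu z_0^{-m}w_0^{-n})_\nu
$$
from $\mathcal B\times(\mathbb C\setminus0)^2$ to $\mathbb C^{\mathcal A}$. The two spaces have equal dimension. At $(b,1,1)$ the differential is onto if the vectors $(E_\nu b_\nu)$ and $(nb_\nu)$ are independent modulo $\mathcal B$. The relevant determinant is $-\sum nb_\nu\sum E_\nu^2b_\nu$, which is nonzero under (H1).

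The image therefore contains a nonempty Zariski-open set and has full measure. The exceptional $b$ contribute only a null set to it. ∎

**An explicit case.** Take
$$
p=1+a_{10}z+a_{11}zw+a_{20}z^2,\qquad a_{10}a_{11}\ne0,\qquad\Delta=a_{20}/a_{10}^2 .\tag{9}
$$
For $\Delta=0$ this is the Parmenter–Valentine superposition [3]. The fourth state is the one added in Sec. III C 1 of [11]. We claim that *(H1) and (H2) hold for every sufficiently small non-real $\Delta$.*

Here $b_{00}=1$ and $b_{20}=\Delta b_{10}^2$. The two equations in (H1) have a solution analytic in $\Delta$ and real for real $\Delta$. At $\Delta=0$ it is $b_{10}=-(1+c)/c$, $b_{11}=1/c$. This gives
$$
\kappa=-c(1+c)-\frac{2b_{20}}{b_{11}}=-c(1+c)-\frac{2(1+c)^2}{c}\,\Delta+O(\Delta^2).
$$
The Taylor coefficients are real, so (H1) follows.

At $\Delta=0$ we have $|b_{10}|=|b_{00}|+|b_{11}|$, so $\theta=0$ is the only zero of $g$. For small $\Delta$ all zeros are therefore close to $0$. The convexity argument in Lemma 3 is uniform in $\Delta$ and shows that $0$ remains the only one. This proves (H2).

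### C. Generic wavefunctions

The next result contains no small parameter and no condition on the frequencies. Let $\mathcal S$ be the Schwartz space on $\mathbb R^2$.

**Theorem 4.** *Let $c>0$ be arbitrary. For every $H>0$, there is an open dense set of initial wavefunctions in $\mathcal S$ whose Bohmian flows have a hyperbolic family with entropy and rate both larger than $H$. Hence, for a residual set of initial wavefunctions, the topological entropy is infinite and the Lyapunov exponents are unbounded.*

*Proof.* Fix an irrational $c_0$ and a polynomial $p_0$ of the form (9) satisfying (H1) and (H2) for $c_0$. Theorem 2 applies to
$$
P_0(X,Y,t)=p_0(Xe^{-it},Ye^{-ic't})
$$
for all $c'$ near $c_0$, rational or not. It gives chains in a compact part of the quadrant $X,Y>0$, with a common entropy bound $h_0>0$. Choose positive integers $M,M'$ such that $Mh_0>H$ and $c'=cM'/M$ is close enough to $c_0$.

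Finite superpositions are dense in $\mathcal S$. Let $\psi^{(0)}$ be one, involving only states with $m+n\le d$. Put
$$
p(z,w)=z^{d+3}p_0(z^M,w^{M'}).
$$
The corresponding function $P$ is
$$
P(X,Y,t)=X^{d+3}e^{-i(d+3)t}\,P_0(X^M,Y^{M'},Mt).
$$
A nonvanishing factor and a diffeomorphism of the quadrant carry chains to chains, with a new constant $K$. The change of time multiplies the entropy bound by $M$.

With $\psi_\epsilon$ built from $p$ as in (6), consider
$$
\psi=\psi^{(0)}+\epsilon^{-(d+2)/2}\psi_\epsilon+\tilde\psi ,
$$
where $\tilde\psi$ is any further solution. Every monomial of $p$ has degree at least $d+3$, so the middle term tends to zero in $\mathcal S$ as $\epsilon\to0$.

Multiply $\psi$ by $\epsilon^{(d+2)/2}/\mathcal E$ and pass to the variable $Z$. The middle term becomes $P+O(\epsilon)$, and the first term becomes $O(\epsilon)$, in $C^3(\Omega\times\mathbb R)$.

For fixed $\epsilon$, the last term also contributes at most $\epsilon$ to this norm if $\tilde\psi(0)$ lies in a small neighborhood of $0$ in $\mathcal S$. Indeed, the evolution conserves the norms $\|\hat H^j\tilde\psi\|_{L^2}$. These define the topology of $\mathcal S$ and bound all space and time derivatives on compact sets.

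Theorem 1 therefore applies for small $\epsilon$, with $K$ independent of $\epsilon$. It gives the required family for an open set of initial data arbitrarily close to $\psi^{(0)}$. Baire's theorem, applied with $H=1,2,\dots$, gives the last statement. ∎

### D. Real amplitudes

Exceptional amplitudes do exist. The reason is time reversal, whose effect on commensurate systems is familiar [20].

**Proposition 5.** *Let $c$ be irrational, and let $\psi=\sum a_\nu\Psi_\nu$ be a finite superposition. Suppose that, for some $\theta_*$, all the numbers $a_\nu e^{-i\nu\cdot\theta_*}$ are real up to a common factor. Then there is no nonempty hyperbolic family. This applies to all real superpositions, and to all superpositions of three states with non-collinear indices.*

*Proof.* Suppose that a trajectory belongs to a hyperbolic family. Choose $t_j$ with $(t_j,ct_j)\to\theta_*$ modulo $2\pi$. Shift time by $t_j$ and pass to a convergent subsequence. We obtain a trajectory satisfying (2) for a wavefunction that is real at $t=0$, up to a constant factor.

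Its velocity field is odd in $t$. By uniqueness, $\mathbf x(-t)=\mathbf x(t)$ and $\xi(-t)=\xi(t)$. For $0\ne\xi\in E^s$, Eq. (2) then gives $1\le C_*e^{-2\chi t}$ for all $t>0$, which is impossible.

For three non-collinear indices, the two relative phases can always be removed by the choice of $\theta_*$. ∎

## IV. CONCLUSIONS

1. Successive scatterings by fast nodal point–X-point complexes produce uniformly hyperbolic trajectories whenever the nodal lines form a chain. This holds for the full time-dependent equations, with no periodicity assumption. The Lyapunov exponents follow from Eqs. (4) and (5).

2. For two-frequency wavefunctions with fast nodes, one reversing tangency gives positive entropy. In the oscillator, such tangencies occur for almost all amplitudes under the hypothesis of Theorem 3, and explicitly in the model (9).

3. For every frequency ratio, uniformly hyperbolic chaos occurs for an open dense set of Schwartz wavefunctions of the oscillator, and infinite entropy is generic.

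4. The real models integrated numerically in [11] are not covered. By Proposition 5, any chaos in them fails to be uniformly hyperbolic away from the nodes, and we do not prove that it exists.

5. In the oscillator, the trajectories constructed here lie at distances of order $\epsilon^{-1/2}$, in the tail of $|\psi|^2$. We give no explicit value of $\epsilon_0$. We also do not prove that chaotic trajectories have positive Born probability.

## APPENDIX A: PROOF OF THEOREM 1

All constants in this appendix depend only on $K$, unless stated otherwise. In Steps 1–4 we fix one ride and drop its index where possible.

**1. Local estimates.** By the implicit function theorem, $N$ extends to an interval longer by a fixed amount at each end. Moreover, $P_\epsilon$ has a nodal arc $N^\epsilon=N+O(\epsilon)$ in $C^1$. In a fixed neighborhood of this arc, $|P_\epsilon|\ge|Z-N^\epsilon|/C$, and therefore
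$$
|v|\le\frac{C\epsilon}{|Z-N^\epsilon|},\qquad|Dv|\le\frac{C\epsilon}{|Z-N^\epsilon|^2}.\tag{A1}
$$

In the variable $u=(Z-N^\epsilon)/\epsilon$, Taylor's formula gives
$$
\epsilon\dot u=W(u,t)+O(\epsilon).
$$
Here $W(\cdot,t)$ is the field (3) for the data $(\nabla P,V)$ at time $t$. The remainder is $O(\epsilon)$ together with its $u$-derivative on compact sets avoiding $u=0$.

Let $y_\pm$ be the coordinates of $u$ relative to the X-point in the basis $e_\pm(t)$. For small $y$,
$$
\epsilon\dot y_\pm=\lambda_\pm(t)y_\pm+f_\pm(y,t),\qquad|f|\le C(|y|^2+\epsilon),\qquad|D_yf|\le C(|y|+\epsilon).\tag{A2}
$$
The motion of the X-point and of the basis is included in the $O(\epsilon)$ terms. Fix $\mu>0$ with $|\lambda_\pm|\ge2\mu$, and put
$$
\Lambda_\pm(s,t)=\frac1\epsilon\int_s^t\lambda_\pm .
$$

**2. The ride.** Choose an entry time $\alpha$ and an exit time $\beta$ within $\sqrt\epsilon$ of $t^-$ and $t^+$, respectively. We seek a solution with $y_-(\alpha)=y_+(\beta)=\sigma$, where $\sigma>0$ is a small constant. This amounts to
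$$
\begin{aligned}
y_+(t)&=\sigma e^{-\Lambda_+(t,\beta)}-\frac1\epsilon\int_t^\beta e^{-\Lambda_+(t,s)}f_+\,ds,\\
y_-(t)&=\sigma e^{\Lambda_-(\alpha,t)}+\frac1\epsilon\int_\alpha^te^{\Lambda_-(s,t)}f_-\,ds .
\end{aligned}
$$
Consider the continuous functions satisfying
$$
\max|y_\pm(t)|\le2\sigma B(t)+C_1\epsilon,\qquad B(t)=e^{-\mu(t-\alpha)/\epsilon}+e^{-\mu(\beta-t)/\epsilon}.\tag{A3}
$$
The kernels are bounded by $\epsilon^{-1}e^{-2\mu|t-s|/\epsilon}$, and $B(s)\le e^{\mu|t-s|/\epsilon}B(t)$. For small $\epsilon$, the right sides are thus bounded by
$$
(\sigma+C\sigma^2)B+C(1+\sigma C_1)\epsilon .
$$
Their Lipschitz constant in the supremum norm is $O(\sigma)$. Taking $\sigma$ small and then $C_1$ large, we obtain a contraction of the set (A3). Its fixed point depends continuously on $(\alpha,\beta)$.

In the basis $e_\pm(t)$, deviations from this solution obey
$$
\epsilon\dot\xi=\big(\mathrm{diag}(\lambda_+,\lambda_-)+\mathcal R\big)\xi,\qquad|\mathcal R|\le C(\sigma B+\epsilon).\tag{A4}
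$$
Hence the cone $|\xi_-|\le|\xi_+|$ is forward invariant, and in it $\epsilon\,d\ln|\xi_+|/dt=\lambda_++O(|\mathcal R|)$. The cone $|\xi_+|\le|\xi_-|$ is backward invariant, with the analogous estimate. Also $\epsilon^{-1}\int_\alpha^\beta|\mathcal R|\,dt\le C$.

Define solutions $\xi^u,\xi^s$ of (A4) by $\xi^u(\alpha)=e_+$ and $\xi^s(\beta)=e_-$. They make an angle of at least $\pi/4$ at both ends of the ride, and
$$
\ln\frac{|\xi^{u}(\beta)|}{|\xi^{u}(\alpha)|}=\Lambda_+(\alpha,\beta)+O(1),\qquad
\ln\frac{|\xi^{s}(\beta)|}{|\xi^{s}(\alpha)|}=\Lambda_-(\alpha,\beta)+O(1).\tag{A5}
$$

**3. Leaving the complex.** Let $R$ be large. Let $U(\tau)$ be the outer unstable separatrix of the flow frozen at time $\beta$, parametrized so that $y_+=\sigma$ at $\tau=0$.

The frozen data range over a compact set. Once $U_1<-2R$, the coordinate $U_1$ keeps decreasing. So Lemma 1 and continuous dependence give a common time $\tau_R$ with $U_1(\tau_R)<-2R$. At that time $U'=-V+O(1/R)$.

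We claim that, as $\epsilon\to0$, $u(\beta+\epsilon\tau)$ approaches $U(\tau)$ and the line of $\xi^u(\beta+\epsilon\tau)$ approaches that of $U'(\tau)$. The convergence is uniform in $0\le\tau\le\tau_R$ and over all rides.

To see this, take any sequence of rides with $\epsilon\to0$. Along a subsequence, the frozen data converge, and $u$ and $\xi^u/|\xi^u(\beta)|$ converge locally uniformly on $\tau\le0$. By (A3), the limit of $u$ is a frozen solution with $\max|y_\pm|\le2\sigma e^{\mu\tau}$ and $y_+(0)=\sigma$. For small $\sigma$, the unstable manifold theorem identifies it with $U$.

The limit of the deviation vector stays in the forward cone, so it decays as $\tau\to-\infty$. The solutions of the variational equation that decay in this way form a line, because vectors in the backward cone grow. This line contains $U'$. Continuous dependence extends the convergence to $\tau\le\tau_R$ and proves the claim.

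Set $t'=\beta+\epsilon\tau_R$ and $e=V(\beta)/|V(\beta)|$. For small $\epsilon$, we have $e\cdot u(t')\le-R$. The line of $\xi^u(t')$ is within an angle $C/R$ of $e$, with $C$ independent of $R$. On $[\beta,t']$ we have $|u|\ge1/C$, while $|u|$, the linearized map and its inverse are bounded by constants depending on $R$.

**4. The wait.** Put $D(t)=e\cdot(N^\epsilon(t)-Z(t))$, so that $D(t')\ge R\epsilon$. Fix $\rho>0$ so small that, up to the time $t^++\rho$, we have $e\cdot\dot N^\epsilon\ge1/(2K)$ and (A1) applies near $q_k$.

As long as $D\ge R\epsilon$, (A1) gives $|v|\le C/R\le1/(4K)$ for large $R$. Consequently
$$
|Z-N^\epsilon|\ge D(t)\ge R\epsilon+\frac{t-t'}{4K}\qquad(t'\le t\le t^++\rho).
$$
Integrating (A1) over this interval gives
$$
\int|v|\,dt\le C\epsilon L,\qquad\int|Dv|\,dt\le C/R .
$$

From $t^++\rho$ to $\bar t_k$, condition (C3) keeps $|P_\epsilon|$ above $\rho/(2K)$ in a fixed neighborhood of $q_k$. There $v$ and $Dv$ are $O(\epsilon)$. Therefore
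$$
Z(t)=N_k(\beta)+O(\epsilon L)\qquad(\beta\le t\le\bar t_k),\tag{A6}
$$
and the linearized map from $t'$ to $\bar t_k$ is $I+O(1/R)$.

The same arguments apply backward from $\alpha$, with the outer stable separatrix. They give $Z(t)=N_k(\alpha)+O(\epsilon L)$ on $[\bar t_{k-1},\alpha]$.

In summary, $\xi^u(\bar t_k)$ is within an angle $C/R$ of the line of $\dot N_k(t_k^+)$, and $\xi^s(\bar t_{k-1})$ is within $C/R$ of the line of $\dot N_k(t_k^-)$. We now fix $R$ so that $C/R$ is small compared with the crossing angles allowed by (C2).

**5. Matching.** Each ride has given a solution $Z_k$ on $[\bar t_{k-1},\bar t_k]$ that depends continuously on $(\alpha_k,\beta_k)$. By (A6) and Taylor's formula, the condition $Z_k(\bar t_k)=Z_{k+1}(\bar t_k)$ takes the form
$$
\dot N_k(t_k^+)\,(\beta_k-t_k^+)-\dot N_{k+1}(t_{k+1}^-)\,(\alpha_{k+1}-t_{k+1}^-)=\varrho_k .
$$
Here $|\varrho_k|\le C\epsilon L$, and $\varrho_k$ is continuous in $\alpha_k,\beta_k,\alpha_{k+1},\beta_{k+1}$.

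By (C2), the linear map on the left has a uniformly bounded inverse. Applying this inverse for all $k$ turns the matching conditions into a fixed point problem on $\prod_k[-\sqrt\epsilon,\sqrt\epsilon]^2$. This set is convex and compact in the product topology. The map is continuous, and it sends the set into itself for small $\epsilon$.

The Schauder–Tychonoff theorem gives a fixed point. At that point, $\alpha_k-t_k^-$ and $\beta_k-t_k^+$ are $O(\epsilon L)$. The pieces join into one solution, which satisfies both bounds of the theorem.

**6. Hyperbolicity.** Let $\mathcal M_k$ be the linearized map from $\bar t_{k-1}$ to $\bar t_k$. Let $\mathbf u_k^{\rm in},\mathbf s_k^{\rm in}$ and $\mathbf u_k^{\rm out},\mathbf s_k^{\rm out}$ be the normalized vectors $\xi^u,\xi^s$ of ride $k$ at these two times. By (A5) and Steps 3 and 4,
$$
\mathcal M_k\mathbf u_k^{\rm in}=S_k^+\mathbf u_k^{\rm out},\qquad
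\mathcal M_k\mathbf s_k^{\rm in}=S_k^-\mathbf s_k^{\rm out},\qquad
\ln S_k^\pm=\Lambda_\pm(\alpha_k,\beta_k)+O(1).
$$
The pairs $(\mathbf u_k^{\rm in},\mathbf s_k^{\rm in})$ and $(\mathbf u_k^{\rm out},\mathbf s_k^{\rm out})$ are uniformly transverse. By (C2) and the choice of $R$, so is the pair $(\mathbf u_k^{\rm out},\mathbf s_{k+1}^{\rm in})$.

Use this last pair as the basis at time $\bar t_k$. In these bases,
$$
\mathcal M_k=\begin{pmatrix}x_kS_k^+&0\\0&0\end{pmatrix}+O(S_k^-),\qquad
\mathcal M_k^{-1}=\begin{pmatrix}0&0\\0&x_k'/S_k^-\end{pmatrix}+O(1/S_k^+),
$$
with $|x_k|,|x_k'|\in[1/C,C]$.

Since $S_k^+$ and $1/S_k^-$ exceed $e^{1/(C\epsilon)}$, the map $\mathcal M_k$ sends the cone $|\xi_2|\le|\xi_1|$ strictly into itself and stretches its vectors by a factor comparable to $S_k^+$. The inverse does the same for the complementary cone, with factor $1/S_k^-$. The nested images of these cones define the lines $E^u$ and $E^s$.

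Replacing $\alpha_k,\beta_k$ by $t_k^\mp$ changes $\Lambda_\pm$ by $O(L)$, which proves (5). Finally, $\bar t_k-\bar t_{k-1}\le2K$, and $|Dv|\le C/\epsilon$ along the trajectory. So (2) holds with rate $1/(C\epsilon)$ and a constant $C_*$ depending only on $K$ and $\epsilon$. ∎

**7. The impact parameter.** Compare the solution of Step 2 with the solution having the same $\alpha$ and an exit time later by a small fixed amount. Step 2 applies to the latter on the extended arc.

On $[\alpha,\beta]$, the difference of their $y$-coordinates satisfies an equation of the form (A4). It starts along $e_+$ with length $\delta_Z/\epsilon$, and at time $\beta$ its $e_+$ component is $\sigma+O(\epsilon)$. By (A5), the stretching $e^{\Lambda_+(\alpha,\beta)}$ is comparable to $\epsilon/\delta_Z$, as stated in Section II C.

## APPENDIX B: PROOF OF LEMMA 2

Fix $f_1$ and regard $F_j$ as a function of $f_2$. Suppose node 1 passes through a point $q$ at time $0$. Node $j$ passes through $q$ at time $t$ exactly when, for some integers $n,l$,
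$$
\phi_j(q)-\phi_1(q)=n\gamma-l,\qquad t=n+\theta_1^{(j)}(q)-\theta_1^{(1)}(q).\tag{B1}
$$
Call $f_2=f_1+n\gamma-l$ a *candidate* if it lies in the interior of $I$ and $n$ is large enough that the corresponding time exceeds $1$.

Since $\gamma$ is irrational, each family visits a given point at most once. A candidate can therefore fail only if some family $j\ge3$ *blocks* it. In that case
$$
F_j(f_2)=f_1+n'\gamma-l',\qquad|n'|\le n+C,\tag{B2}
$$
for some integers $n',l'$. Suppose that every candidate is blocked.

Let $l_*/n_*$ be a convergent of $\gamma$ with $n_*$ large, and put $\delta_*=n_*\gamma-l_*$. We use three standard facts [21]:

- $0<|\delta_*|<1/n_*$.
- Any $n_*$ consecutive multiples of $\gamma$ are $2/n_*$-dense modulo $1$.
- $|n\gamma-l|\ge|\delta_*|$ whenever $(n,l)\ne(0,0)$ and $|n|<n_*$.

Fix an interval $I'$ of positive length whose closure lies in the interior of $I$, and let $f\in I'$. There is a candidate $f^0$ within $2/n_*$ of $f$, with $n_*<n\le2n_*$. The $J$ numbers $f^i=f^0+i\delta_*$, $0\le i<J$, are candidates with $n\le(J+1)n_*$.

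Only $J-2$ families can block, so two of these candidates, $f^i$ and $f^{i'}$, are blocked by the same family $j$. Subtracting their equations (B2) gives integers $n'',l''$ with
$$
F_j(f^{i'})-F_j(f^i)=n''\gamma-l'',\qquad|n''|\le Cn_*,\qquad|n''\gamma-l''|\le C|\delta_*| .
$$
By the mean value theorem,
$$
F_j'(f)=\frac{n''\gamma-l''}{(i'-i)\,\delta_*}+O(1/n_*).\tag{B3}
$$

Divide the range of $n''$ into boundedly many blocks of $n_*$ consecutive integers. Within one block, the numbers $n''\gamma-l''$ are at least $|\delta_*|$ apart. Hence the quotient in (B3) lies in a set that does not depend on $f$ and whose cardinality is bounded independently of $n_*$.

Since $|F_j''|\ge1/C$, the values of $f$ satisfying (B3) for some $j$ form a set of measure $O(1/n_*)$. This set must contain $I'$, which is impossible for large $n_*$. So some candidate is not blocked.

The other cases of the lemma follow by taking $n<0$, or by exchanging the indices 1 and 2. ∎
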